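\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the edge-connectivity bound for graphs with non-negative Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Koolen and Liu proved that a connected graph with minimum degree $\delta$ and non-negative Bakry--\'Emery curvature is $(\delta-1)$-edge-connected. We give a short proof directly from the definition of the curvature, using one family of four-valued test functions. It covers all locally finite graphs and yields their criterion for a perfect matching. We also obtain their theorem on the edge-connectivity of amply regular graphs from one double count, without curvature.
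\end{abstract}

\section{Introduction}

Lower bounds on discrete Ricci curvature are local conditions on a graph that restrict its global shape. This paper concerns the curvature of Bakry and \'Emery \cite{BE,LY10} and its effect on edge cuts and matchings.

A \emph{perfect matching} is a set of edges that covers every vertex exactly once. Chen, Koolen and Liu found that curvature can force one to exist.

\begin{theorem}[\cite{CKL}]\label{BEPM}
Every connected regular graph of even or infinite order with non-negative Bakry--\'Emery curvature has a perfect matching.
\end{theorem}

Call a graph \emph{$l$-edge-connected} if deleting fewer than $l$ edges always leaves it connected. This property is linked to matchings by a classical consequence of Tutte's theorem, whose derivation we recall in Section \ref{sec:pre}.

\begin{theorem}[see \cite{CGS}]\label{PM}
Every connected, $d$-regular, $(d-1)$-edge-connected graph of even or infinite order has a perfect matching.
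\end{theorem}

Theorem \ref{BEPM} therefore follows from the main theorem of \cite{CKL}, which needs no regularity. Our purpose is to give it a simpler proof.

\begin{theorem}[\cite{CKL}]\label{main}
Every connected graph with minimum degree $\delta$ and non-negative Bakry--\'Emery curvature is $(\delta-1)$-edge-connected.
\end{theorem}

The Cartesian product of a complete graph with the two-way infinite path attains the bound. Chen, Liu and Yang \cite{CLY} recently classified the graphs that attain it and found that all are infinite. Their argument takes Theorem \ref{main} as an input, and we know of no earlier proof of that theorem besides the original one. In related work, Horn, Purcilly and Stevens \cite{HPS} bounded the vertex-connectivity in terms of Bakry--\'Emery curvature, and Liu and Xia \cite{LX} proved the analogue of Theorem \ref{main} for Lin--Lu--Yau curvature.

The proof in \cite{CKL} extends an inequality of \cite{HPS} in which the test function is optimized separately at each vertex at distance two from a base vertex. It then distinguishes four ranges for the largest number $a$ of cut edges at a vertex. The inequality does not settle the case $a=2$, which requires a reduction to $\delta\in\{6,7\}$, an edge-by-edge determination of the cut, and further curvature computations for the resulting configurations.

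Several of our ingredients come from that proof: the use of $a$, a free parameter in the test function, and the way this parameter is chosen when $a\ge3$ or $a=1$. Our test function also generalizes the function $g$ used there for one configuration with $\delta=6$. The new point is that a function of this kind handles every cut, provided that it is constant on all the far ends of cut edges and that its zero set and base vertex are suitably chosen. This gives one quadratic inequality (Lemma \ref{key}), and three substitutions finish the proof. There is no optimization at distance two, and no exceptional degree or configuration remains.

Chen, Koolen and Liu also proved the following extension of a result of Brouwer and Haemers \cite{BH} on distance-regular graphs.

\begin{theorem}[\cite{CKL}]\label{ARG}
A connected amply regular graph with parameters $(d,\alpha,\beta)$ and $\beta\ge2$ is $d$-edge-connected. Unless it is a quadrangle, every disconnecting set of $d$ edges consists of the edges at one vertex.
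\end{theorem}

Their proof uses a formula for the curvature of amply regular graphs and a structure theorem of Brouwer and Neumaier. In Section \ref{sec:arg}, which is independent of the proof of Theorem \ref{main}, we give a counting proof that needs neither.

All graphs $G=(V,E)$ are simple and locally finite, and may be infinite. We write $x\sim y$ for adjacency, $N_i(x)$ for the set of vertices at distance $i$ from $x$, and $d(x)$ for the degree. We put $d_X(x):=|N_1(x)\cap X|$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. Given a partition $L,R$ of $V$, the edges between $L$ and $R$ are the \emph{cut edges}, and $c(v)$ is the number of cut edges at $v$.

\section{Preliminaries}\label{sec:pre}

For functions $f,g:V\to\mathbb R$, set
\begin{gather*}
\Delta f(x):=\sum_{y\sim x}(f(y)-f(x)),\qquad
\Gamma(f,g)(x):=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),\\
\Gamma_2(f):=\frac12\Delta\Gamma(f,f)-\Gamma(f,\Delta f).
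\end{gather*}

\begin{definition}[\cite{BE,LY10}]
A graph satisfies $CD(\infty,0)$ at a vertex $x$ if $\Gamma_2(f)(x)\ge0$ for all $f:V\to\mathbb R$. It has \emph{non-negative Bakry--\'Emery curvature} if this holds at every vertex.
\end{definition}

We use the standard expansion of $\Gamma_2$ (compare \cite{HPS,LY10}) in a factored form.

\begin{proposition}\label{expand}
Suppose that $f(x)=0$, and put $T(y):=\sum_{z\sim y}(f(z)-f(y))(f(z)-3f(y))$. Then
\[
4\Gamma_2(f)(x)=\sum_{y\sim x}T(y)-d(x)\sum_{y\sim x}f(y)^2+2\Big(\sum_{y\sim x}f(y)\Big)^2.
\]
\end{proposition}

\begin{proof}
Subtract the second of the following identities from the first:
\begin{align*}
2\Delta\Gamma(f,f)(x)&=\sum_{y\sim x}\sum_{z\sim y}(f(z)-f(y))^2-d(x)\sum_{y\sim x}f(y)^2,\\
4\Gamma(f,\Delta f)(x)&=\sum_{y\sim x}\sum_{z\sim y}2f(y)(f(z)-f(y))-2\Big(\sum_{y\sim x}f(y)\Big)^2.\qedhere
\end{align*}
\end{proof}

The rest of this section is not needed for Theorem \ref{main}.

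\begin{definition}
A $d$-regular graph that is neither complete nor edgeless is \emph{amply regular} with parameters $(d,\alpha,\beta)$ if the number of common neighbors of two vertices is $\alpha$ whenever they are adjacent, and $\beta$ whenever they are at distance two.
\end{definition}

\begin{proof}[Proof of Theorem \ref{PM}]
Tutte's theorem \cite{T47,T50} states that a locally finite graph has a perfect matching if, for each finite $U\subseteq V$, at most $|U|$ components of $G-U$ have finite odd order. Let $C$ be such a component. Since $C\ne V$, we have $e(C,U)\ge d-1$. Also $e(C,U)\equiv d|C|\equiv d\pmod 2$, so $e(C,U)\ge d\ge1$. At most $d|U|$ edges leave $U$, so there are at most $|U|$ such components.
\end{proof}

\section{An estimate for Bakry--\'Emery curvature at a cut}

The next lemma contains our only use of curvature.

\begin{lemma}\label{key}
Let $G$ have minimum degree $\delta$, and let $L,R$ partition $V$ with $k:=e(L,R)\le\delta-2$. Let $S\subseteq L$ consist of $p\ge1$ vertices, each on exactly $a\ge1$ cut edges. Choose $x\in S$ with the most neighbors in $L\setminus S$, and put
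\[
m:=d_{L\setminus S}(x),\qquad j:=e(L\setminus S,R),\qquad \sigma:=\sum_{y\in N_1(x)\cap R}(c(y)-1).
\]
Then
\begin{equation}\label{jm}
j\le m-2-(a-1)(p-1),
\end{equation}
and in particular $m\ge2$. If $G$ satisfies $CD(\infty,0)$ at $x$, then for every $q\ge0$,
\begin{equation}\label{Phi}
\Phi(q):=a+(4-a)\sigma+(1+8q+4q^2)j+a(a-m)-4amq+m(m-a+3p)q^2\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{jm} is a rearrangement of $ap+j+2=k+2\le d(x)\le a+m+p-1$.

Let $B$ be the set of vertices of $R$ that have a neighbor in $L$. We apply Proposition \ref{expand} to
\[
f(z):=\begin{cases}
-q,& z\in L\setminus S,\\
0,& z\in S,\\
1,& z\in B,\\
2,& z\in R\setminus B.
\end{cases}
\]
The neighbors of $x$ lie in $S$, in $X:=N_1(x)\cap(L\setminus S)$, or in $Y:=N_1(x)\cap R\subseteq B$. Here $|X|=m$ and $|Y|=a$.

For $y\in S$ we have $T(y)=a+q^2d_{L\setminus S}(y)$. By the choice of $x$,
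\begin{equation}\label{TS}
\sum_{y\in N_1(x)\cap S}T(y)\le d_S(x)(a+mq^2).
\end{equation}

For $y\in X$ we have $T(y)=3q^2d_S(y)+(1+q)(1+3q)c(y)$. Hence
\begin{equation}\label{TX}
\sum_{y\in X}T(y)\le 3pmq^2+(1+4q+3q^2)j.
\end{equation}

For $y\in Y$ we have $T(y)=3c(y)-d_{R\setminus B}(y)+(4q+q^2)d_{L\setminus S}(y)$. Counting the cut edges by their ends in $B$ gives $k\ge|B|+\sigma$, so
\[
d_{R\setminus B}(y)\ge(k+2)-c(y)-(|B|-1)\ge\sigma+3-c(y).
\]
Since $\sum_{y\in Y}c(y)=a+\sigma$, it follows that
\begin{equation}\label{TY}
\sum_{y\in Y}T(y)\le4(a+\sigma)-a(\sigma+3)+(4q+q^2)j=a+(4-a)\sigma+(4q+q^2)j.
\end{equation}

The last two terms in Proposition \ref{expand} add up to
\begin{multline*}
-(d_S(x)+a+m)(a+mq^2)+2(a-mq)^2\\
=-d_S(x)(a+mq^2)+a(a-m)-4amq+m(m-a)q^2.
\end{multline*}
When we add \eqref{TS}, \eqref{TX} and \eqref{TY}, the terms with $d_S(x)$ cancel, and we get $0\le4\Gamma_2(f)(x)\le\Phi(q)$.
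\end{proof}

\section{Edge-connectivity under non-negative curvature}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for $G$. Then $V$ has a partition $L,R$ with $1\le e(L,R)\le\delta-2$. Put $a:=\max_{v\in V}c(v)$. We choose a set $S$ as in Lemma \ref{key}, naming the sides so that $S\subseteq L$, and find $q>0$ with $\Phi(q)<0$. This contradicts \eqref{Phi}.

\medskip
\noindent\textbf{Case 1.} $a=1$.

Let $S$ consist of all the ends of cut edges in $L$. Then $j=\sigma=0$. As $m\ge2$,
\[
\Phi(q)=2-m-4mq+m(m-1+3p)q^2<0
\]
for all sufficiently small $q>0$.

\medskip
\noindent\textbf{Case 2.} $a=2$.

If one side contains two vertices with $c=2$, let $S$ consist of two such vertices. Otherwise let $S$ be a single vertex with $c=2$. Now $\sigma$ counts the vertices with $c=2$ among the two neighbors of $x$ in $R$, so $\sigma\le p$ in both situations. By \eqref{jm} we have $j\le m-p-1$. Therefore
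\begin{align*}
\Phi\Big(\frac1m\Big)&\le2+2p+\Big(1+\frac8m+\frac4{m^2}\Big)(m-p-1)+2(2-m)-8+\frac{m-2+3p}{m}\\
&=-\frac{(m-4)^2}{m}-\frac{(2-p)(m^2-5m)+4(p+1)}{m^2}<0,
\end{align*}
because the last numerator is $12$ if $p=2$, and is $m^2-5m+8>0$ if $p=1$.

\medskip
\noindent\textbf{Case 3.} $a\ge3$.

Let $S=\{x\}$, where $c(x)=a$. The cut edges counted by $\sigma$ avoid $x$, so $(4-a)\sigma\le\sigma\le j\le m-2$. For $q=a/m$ we obtain
\begin{align*}
\Phi(q)&\le a+(2+8q+4q^2)(m-2)-am-2a^2+(3-a)aq\\
&=(2a-1)(4-a)-(a-2)m-\big((a-3)(a-4)+4\big)q-8q^2\\
&\le5-m-\frac{12}{m}<0.
\end{align*}
The last line uses that $a\ge3$ is an integer and that $m+12/m\ge2\sqrt{12}>5$.
\end{proof}

\begin{remark}
The cut need not be minimum, and the hypotheses were used only at the ends of cut edges. Thus, in any graph, if all the ends of a cut with $k\ge1$ edges have degree at least $k+2$, then $CD(\infty,0)$ fails at one of them.
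\end{remark}

\section{Edge cuts of amply regular graphs}\label{sec:arg}

Inequality \eqref{tri} below appears in \cite{CKL}, as does the idea of counting paths of length two across the cut. We count all such paths between the two parts of a neighborhood at once, and the parameter $\alpha$ then cancels.

\begin{proof}[Proof of Theorem \ref{ARG}]
Let $F$ be a disconnecting set of at most $d$ edges. Let $L$ be the vertex set of a component of $G-F$, and put $R:=V\setminus L$. All cut edges belong to $F$. If $c(v)=d$ for some $v$, then $F$ is the set of edges at $v$. We may thus assume that $c(v)<d$ for all $v$, and must show that $|F|=d$ and that $G$ is a quadrangle.

A common neighbor of the ends of a cut edge $uv$ is joined to one of them by another cut edge. Hence
\begin{equation}\label{tri}
\alpha\le c(u)+c(v)-2\qquad\text{for every cut edge }uv.
\end{equation}

\noindent\textbf{Case 1.} Some vertex $x$ has $a:=c(x)\ge2$.

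By symmetry, let $x\in L$. Put $X:=N_1(x)\cap L$, $Y:=N_1(x)\cap R$, $m:=|X|=d-a\ge1$ and $t:=e(X,Y)$. At most $m$ cut edges avoid $x$. So $t\le m$, and at most $m-t$ cut edges join $N_1(x)$ to $N_2(x)$. Count the paths of length two from $X$ to $Y$ that avoid $x$, first by their ends and then by their middle vertex:
\[
(\alpha-1)t+(\beta-1)(am-t)=\sum_{z\ne x}d_X(z)d_Y(z).
\]
The sum $d_X(z)+d_Y(z)$ equals $\alpha$ on $N_1(x)$ and $\beta$ on $N_2(x)$, and $|Y|=a$. Therefore
\begin{equation}\label{mid}
d_X(z)d_Y(z)\le\begin{cases}
(\alpha-1)d_Y(z),&z\in X,\\
(a-1)d_X(z),&z\in Y,\\
(\beta-1)\min\{d_X(z),d_Y(z)\},&z\in N_2(x).
\end{cases}
\end{equation}
The minimum is at most the number of cut edges from $z$ to $N_1(x)$. So the three classes contribute at most $(\alpha-1)t$, $(a-1)t$ and $(\beta-1)(m-t)$, respectively, and we get
\[
(\beta-1)(a-1)m\le(a-1)t.
\]
Since $a\ge2$, $\beta\ge2$ and $t\le m$, this forces $t=m$ and equality in \eqref{mid} for every $z$. In particular, each cut edge that avoids $x$ joins $X$ to $Y$. Take an edge $wy$ with $w\in X$ and $y\in Y$. Equality at $w$ gives $d_X(w)=\alpha-1$, so $c(w)=d_Y(w)=1$. Equality at $y$ gives $d_Y(y)=a-1$, so $c(y)=1+d_X(y)=\alpha-a+2\le\alpha$. This contradicts \eqref{tri}.

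\medskip
\noindent\textbf{Case 2.} The cut edges form a matching.

By \eqref{tri} we have $\alpha=0$. Let $A$ be the set of ends of cut edges in $L$, so that $|A|\le|F|\le d$. Take $x\in A$, its neighbor $y\in R$, and any other neighbor $w$ of $x$. Then $w\in L$ is at distance two from $y$, so $w$ and $y$ have a common neighbor $z\ne x$. As $c(y)=1$, we have $z\in R$, and hence $w\in A$. Thus every vertex of $A$ has $d-1$ neighbors in $A$. It follows that $A$ is a clique of size $d$ and that $|F|=d$. Since $\alpha=0$, we get $d\le2$. The only connected amply regular graph with $d\le2$ and $\beta\ge2$ is the quadrangle.
\end{proof}

\end{document}
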